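\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\LDL{\mathbb{LDL}}
\newcommand\FPtime{\mathbf{FPTIME}}
\newcommand\sg{\mathsf{sg}}
\newcommand\tu[1]{\mathbf{#1}}

\title{A short proof of the characterization of polynomial time\\ by discrete differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bournez and Durand proved that the functions over the integers computable in polynomial time are those generated from a few basic functions by composition and by linear discrete differential equations along the length function. We give a short, self-contained proof of this theorem, directly from Turing machines.

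The idea is that the successive configurations of a machine, written one after the other, are the output of a feedback shift register. One shift consists of a doubling and some sign tests, so it is already an equation of the required form. A change of base then shows that systems are not needed: scalar equations define the same class.
\end{abstract}

\section{Introduction}

Implicit complexity describes complexity classes by the shape of definitions rather than by the resources of a machine. For the class $\FPtime$ of functions computable in polynomial time, the classical descriptions use bounded recursion on notation \cite{Cob65} or safe recursion \cite{BC92}. Bournez and Durand \cite{BD19,BD23} found one in the language of discrete ordinary differential equations (ODEs). In their algebra $\LDL$, deriving along the length function limits the number of steps, and linearity limits the size of the values. Their main theorem is that $\LDL=\FPtime$. The purpose of this article is to give a simpler proof of it.

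\paragraph{From register machines to a shift register}
The difficult inclusion is $\FPtime\subseteq\LDL$. The obstacle is that the right-hand side of an equation may apply only $+$, $-$, $\times$ and sign tests to the unknown. It may not halve the unknown or read its last digit, which is how one usually moves along a tape stored in integers. The proof in \cite{BD23} therefore goes through register machines with addition and subtraction, and translates each of their five kinds of instruction. The polynomial equivalence of these machines with Turing machines, which is where the obstacle has to be overcome, is stated there without proof.

We avoid the obstacle by moving data in one direction only. An integer can serve as a queue without any division: its leading digits are read by sign tests, and a digit is appended by doubling and adding. A queue is all that is needed, because the configurations of a Turing machine, written one after the other in rows of $N$ letters, satisfy
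\[
s_{t+N+1}=\varphi(s_t,s_{t+1},s_{t+2})
\]
for a fixed finite table $\varphi$. The whole simulation is then one equation
\[
\frac{\partial \tu w}{\partial \ell}=\tu w+\tu B(\tu w,2^N),
\]
in which $\tu B$ sees $\tu w$ only through sign tests. There is no intermediate machine model and no case analysis on instructions. We keep one coordinate per tape symbol and per state, so that no encoding or decoding routine is needed either: the input is a coordinate of the initial value, and the output is a coordinate of the final value with one leading bit removed.

\paragraph{Related works}
Our proof of the other inclusion, $\LDL\subseteq\FPtime$, is the growth estimate of \cite{BD23}. We only note that it needs neither the closed formula for solutions nor derivation along general functions. The way we build a polynomial clock is also essentially theirs.

The closest simulation of Turing machines is that of Blanc and Bournez \cite{BB22,BB23}, in the tradition of Siegelmann and Sontag \cite{SS95}. It takes place in algebras over the reals that have halving as a basic function, and it requires conversions between integers and tape contents. Antonelli and Skapinakis \cite{AS26} characterize $\FPtime$ by a different length-ODE scheme, also with halving as a basic function, starting from a known function algebra. Neither argument stays within $\LDL$.

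The ingredients that we use are classical. The local rule for configurations is that of the tableau method \cite{Coo71}. Rewriting a word by reading its first letters, deleting one and appending at the end is a lag system in the sense of Wang \cite{Wan63}; a direct simulation of Turing machines by lag systems is given in \cite{SDZ24}. Reading digits by doubling and comparing is long division, and is a standard technique for addition machines \cite{JJSS23}. Storing a word as parallel bit vectors is familiar from vector machines \cite{PS76}. Our contribution is the observation that together they give a linear length-ODE, and the consequence that scalar equations suffice.

\paragraph{Structure of the paper}
Section~\ref{sec:def} recalls the definitions. Section~\ref{sec:comp} bounds the cost of solving an equation and provides two programming tools. Section~\ref{sec:char} proves the theorem and then, in a subsection that can be skipped, its scalar version. Section~\ref{sec:disc} concludes. None of the works cited above is used in the proofs.

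\section{Linear length-ODEs: a quick reminder}
\label{sec:def}

We write $\ell(x)$ for the number of binary digits of $|x|$, with $\ell(0)=0$. We let $\sg(x)$ be $1$ if $x>0$ and $0$ otherwise. Bold letters denote vectors or matrices, and a vector-valued function is identified with the tuple of its coordinates.

An \emph{$\sg$-polynomial expression} is built from variables and integer constants with $+$, $-$, $\times$ and $\sg$. It is \emph{essentially constant} in a tuple of variables $\tu w$ if these variables occur only within the scope of $\sg$ (this is degree $0$ in the sense of \cite{BD23}). A vector of expressions is \emph{essentially linear} in $\tu w$ if it has the form $\tu A\cdot\tu w+\tu B$, where the entries of $\tu A$ and $\tu B$ are essentially constant in $\tu w$.

\begin{definition}[Linear length-ODE \cite{BD23}]
Let $\tu g$ and $\tu h$ be functions and let $\tu u$ be essentially linear in its first argument. The function $\tu f:\N^{p+1}\to\Z^d$ is defined from them by a \emph{linear length-ODE} if
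\[
\tu f(0,\tu y)=\tu g(\tu y),\qquad
\frac{\partial \tu f(x,\tu y)}{\partial \ell}=\tu u(\tu f(x,\tu y),\tu h(x,\tu y),x,\tu y),
\]
where the second equation means
\[
\tu f(x+1,\tu y)=\tu f(x,\tu y)+\big(\ell(x+1)-\ell(x)\big)\cdot\tu u(\tu f(x,\tu y),\tu h(x,\tu y),x,\tu y).
\]
\end{definition}

\begin{definition}[The class $\LDL$ \cite{BD23}]
$\LDL$ is the least class that contains $0$, $1$, the projections, $\ell$, $+$, $-$, $\times$ and $\sg$, and is closed under linear length-ODEs and under composition, whenever the latter is defined.
\end{definition}

The factor $\ell(x+1)-\ell(x)$ is $1$ when $x$ has the form $2^t-1$, and $0$ otherwise. So, by induction on $x$, the solution is $\tu f(x,\tu y)=\tu F_{\ell(x)}$, where
\begin{equation}\label{eq:rec}
\tu F_0=\tu g(\tu y),\qquad
\tu F_{t+1}=\tu F_t+\tu u\big(\tu F_t,\tu h(2^t-1,\tu y),2^t-1,\tu y\big).
\end{equation}
This is the only fact about length-ODEs that we need.

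\section{Computing with linear length-ODEs}
\label{sec:comp}

\subsection{The cost of solving an equation}

\begin{lemma}[Upper bound]\label{lem:upper}
If $\tu g$ and $\tu h$ are computable in polynomial time, then so is any function $\tu f$ defined from them by a linear length-ODE.
\end{lemma}

\begin{proof}
Let $n$ be the total length of $x,\tu y$, and run \eqref{eq:rec} for $\ell(x)\le n$ steps. The values of $\tu g$ and $\tu h$ involved are computed in polynomial time, since $2^t-1<x$. Each step then evaluates a fixed expression, so it is enough to bound the lengths of the $\tu F_t$.

Write $\tu u=\tu A\cdot\tu F_t+\tu B$, and in $\tu A$ and $\tu B$ replace each outermost $\sg$ term by its value $0$ or $1$. Every entry becomes one of finitely many polynomials in $\tu h(2^t-1,\tu y)$, $2^t-1$ and $\tu y$, in which $\tu F_t$ no longer occurs. Hence, for some polynomial $q$ and in the sup norm,
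\[
\|\tu F_{t+1}\|+1\le 2^{q(n)}\,(\|\tu F_t\|+1).
\]
It follows that $\|\tu F_t\|+1\le 2^{n\,q(n)}(\|\tu g(\tu y)\|+1)$ for all $t\le\ell(x)$.
\end{proof}

\subsection{Programming with iterations and tables}

\begin{lemma}[Iteration]\label{lem:iter}
Let $\tu U(\tu w,\tu z)$ be essentially linear in $\tu w$, with as many coordinates as $\tu w$. The function that maps natural numbers $x,\tu w,\tu z$ to the result of applying $\tu U(\cdot,\tu z)$ to $\tu w$ exactly $\ell(x)$ times is in $\LDL$.
\end{lemma}

\begin{proof}
In \eqref{eq:rec}, take the initial value $\tu w$ and $\tu u=\tu U(\tu F_t,\tu z)-\tu F_t$.
\end{proof}

\begin{example}[Powers and clocks]\label{ex:pow}
Iterating $w\mapsto a\cdot w$ from $1$ gives $(x,a)\mapsto a^{\ell(x)}$. Start from $2$ and raise $c$ times to the power $\ell(4x+3)=\ell(x)+2$. This shows that $x\mapsto 2^{(\ell(x)+2)^c}$ is in $\LDL$ for each fixed $c$.
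\end{example}

The second tool applies a finite table to the leading digits of a number. Integer parts of vectors are taken coordinatewise.

\begin{lemma}[Tables]\label{lem:table}
Let $\theta$ be an integer-valued or integer-vector-valued function on a finite set $E\subset\Z^k$. There is an expression $T_\theta(\tu v,m)$, essentially constant in $\tu v$, that equals $\theta(\lfloor\tu v/m\rfloor)$ whenever $m\ge1$ and $\lfloor\tu v/m\rfloor\in E$.
\end{lemma}

\begin{proof}
Take
\[
T_\theta(\tu v,m)=\sum_{\tu e\in E}\theta(\tu e)\prod_{i=1}^k\Big(\sg\big((e_i+1)m-v_i\big)-\sg\big(e_im-v_i\big)\Big).
\]
The $i$th factor is $1$ if $e_im\le v_i<(e_i+1)m$, and $0$ otherwise.
\end{proof}

\section{The characterization of polynomial time}
\label{sec:char}

\subsection{Turing machines as shift registers}

We use deterministic one-tape Turing machines, with cells $0,1,2,\dots$ drawn from right to left. A number $x$ is written with its digit of weight $2^i$ in cell $i$, for $i<\ell(x)$, and with blanks elsewhere. The head starts on cell $0$ and never moves off the right end. The output is left in the same format as the input, and a halted machine repeats its configuration forever.

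The \emph{letter} of a cell consists of its symbol, together with the current state if the head is there. Suppose that the machine halts on $x$ in fewer than $N$ steps, where $N\ge\ell(x)+2$. Then only the cells $N-1,\dots,0$ are ever used. Call their letters at time $j$ the $j$th \emph{row}, and write the rows one after the other, after a blank letter $s_0$:
\[
s_0\quad\underbrace{s_1\cdots s_N}_{\text{row }0}\quad\underbrace{s_{N+1}\cdots s_{2N}}_{\text{row }1}\quad\cdots\quad\underbrace{s_{N^2+1}\cdots s_{N^2+N}}_{\text{row }N\text{, the output}}\quad\cdots
\]

\begin{lemma}[Feedback rule]\label{lem:rule}
There is a function $\varphi$ from triples of letters to letters, depending only on the machine, such that $s_{t+N+1}=\varphi(s_t,s_{t+1},s_{t+2})$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $\varphi(\alpha,\beta,\gamma)$ be the next letter of the middle one of three adjacent cells holding $\alpha,\beta,\gamma$. Its symbol is that of $\beta$, rewritten if $\beta$ has a head. It has a head in state $q$ if one of the three letters has a head whose transition brings it to the middle cell in state $q$. (Several heads will never arrive at once, so any value will do in that case.) Thus $\alpha$ and $\gamma$ matter only if they send a head to the middle cell.

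Now $s_{t+N+1}$ is the next letter of the cell described by $s_{t+1}$, so the formula holds unless $s_{t+1}$ is at an end of its row. In that case one neighbour is replaced by $s_0$ or by the letter at the opposite end of an adjacent row. The head never moves past either end of a row, so neither this letter nor the true neighbour, if any, sends a head to the middle cell. The formula therefore still holds.
\end{proof}

\subsection{The characterization}

\begin{theorem}[Bournez and Durand]\label{th:main}
$\LDL=\FPtime$: a function $\N^p\to\Z^d$ is in $\LDL$ if and only if it is computable in polynomial time.
\end{theorem}

\begin{proof}
The basic functions are in $\FPtime$, which is closed under composition and, by Lemma~\ref{lem:upper}, under linear length-ODEs. So $\LDL\subseteq\FPtime$.

For the converse it is enough to treat $f:\N\to\N$. Indeed, each output coordinate is the difference of its positive and negative parts, and arguments can be merged by the polynomial $(x+y)^2+x$, which is injective on $\N^2$ and invertible in polynomial time.

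Fix a machine computing $f$ and an integer $c\ge1$ such that it halts on each $x$ in fewer than $N=(\ell(x)+2)^c$ steps. By Example~\ref{ex:pow}, the numbers $2^{\ell(x)}$, $m=2^N$ and $2^{N^2}$ are $\LDL$ functions of $x$.

Identify each letter with its indicator vector in $\{0,1\}^k$, which has one coordinate for each non-blank symbol and one for each state. The first three coordinates stand for the symbol $1$, the symbol $0$ and the initial state. Read $N+1$ consecutive letters as a vector of binary numbers:
\[
\tu w_t=2^Ns_t+2^{N-1}s_{t+1}+\dots+s_{t+N}\in\N^k .
\]

\emph{Input.} Since $s_0$ is the zero vector and row $0$ is the initial configuration,
\[
\tu w_0=\big(x,\ 2^{\ell(x)}-1-x,\ 1,\ 0,\dots,0\big).
\]

\emph{Shift.} By Lemma~\ref{lem:rule},
\begin{equation}\label{eq:shift}
\tu w_{t+1}=2\,(\tu w_t-m\,s_t)+\varphi(s_t,s_{t+1},s_{t+2}).
\end{equation}
The vector $\lfloor 4\tu w_t/m\rfloor=4s_t+2s_{t+1}+s_{t+2}$ ranges over a fixed finite set and determines $s_t,s_{t+1},s_{t+2}$. So Lemma~\ref{lem:table} expresses both $s_t$ and $\varphi(s_t,s_{t+1},s_{t+2})$ by expressions in $\tu w_t$ and $m$ that are essentially constant in $\tu w_t$. The right-hand side of \eqref{eq:shift} is then essentially linear in $\tu w_t$. Since $\ell(2^{N^2}-1)=N^2$, Lemma~\ref{lem:iter} and composition show that $\tu w_{N^2}$ is an $\LDL$ function of $x$. So is $s_{N^2}$, by the expression just obtained.

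\emph{Output.} The vector $\tu w_{N^2}-m\,s_{N^2}$ represents row $N$, in which the machine has halted. Its first coordinate is $f(x)$.
\end{proof}

\begin{remark}
Some formulas of \cite{BD23} use the convention $\ell(0)=1$. This only removes the step $t=0$ from \eqref{eq:rec}. The proof of Lemma~\ref{lem:upper} is unchanged, and our constructions stay correct if each solution is evaluated at $2x$ instead of $x$.
\end{remark}

\subsection{Scalar equations suffice}

The system in \cite{BD23} has one unknown per register and one for the program counter, and they depend on each other. The coordinates of a shift register, by contrast, can be merged into the digits of a single number. Call an equation \emph{scalar} if $d=1$. Note that Example~\ref{ex:pow} uses only scalar equations.

\begin{lemma}[Change of base]\label{lem:base}
Fix $a,b\ge2$ and $\psi:\{0,\dots,a-1\}\to\N$. Using only scalar equations, one can define in $\LDL$ a function that maps $x$ and $v=\sum_{i<\ell(x)}v_ia^i$, where $0\le v_i<a$, to $\sum_{i<\ell(x)}\psi(v_i)\,b^i$.
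\end{lemma}

\begin{proof}
Pass $D=a^{\ell(x)}$ as a parameter. Starting from $(r,z)=(v,0)$, apply $\ell(x)$ times the map
\[
(r,z)\mapsto\big(a\,r-D\lfloor ar/D\rfloor,\ \ b\,z+\psi(\lfloor ar/D\rfloor)\big).
\]
The successive values of $\lfloor ar/D\rfloor$ are the digits of $v$, most significant first, so $z$ ends with the required value by Horner's rule. By Lemma~\ref{lem:table}, the map is essentially linear. Its first coordinate does not involve $z$, so $r$ solves a scalar equation. Then $z$ solves a scalar equation that has $r$ as its auxiliary function $h$.
\end{proof}

\begin{theorem}[Scalar characterization]
Theorem~\ref{th:main} remains true if only scalar equations are allowed in the definition of $\LDL$.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{th:main}, number the letters $0,\dots,b-1$ instead of using vectors. Give the symbols blank, $0$, $1$ the numbers $0,1,2$ without the head, and $3,4,5$ with the head in the initial state. Put
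\[
m=b^N=b^{\ell(2^N-1)},\qquad w_t=b^Ns_t+b^{N-1}s_{t+1}+\dots+s_{t+N}.
\]
Then $w_0-3$ is obtained from $x$ by Lemma~\ref{lem:base}, from base $2$ to base $b$, with $\psi(e)=e+1$. Next,
\[
w_{t+1}=b\,(w_t-m\,s_t)+\varphi(s_t,s_{t+1},s_{t+2}),\qquad
\lfloor b^2w_t/m\rfloor=b^2s_t+b\,s_{t+1}+s_{t+2},
\]
so Lemmas~\ref{lem:table} and~\ref{lem:iter} give $w_{N^2}$ by a scalar equation. Finally, $f(x)$ is obtained from the $N$ digits of $w_{N^2}-m\,s_{N^2}$ by Lemma~\ref{lem:base}, from base $b$ to base $2$, where $\psi$ is $1$ on the letters with symbol $1$ and $0$ on the others.
\end{proof}

\section{Discussion}
\label{sec:disc}

The proof shows how little of the scheme is needed. In Theorem~\ref{th:main}, apart from the powers of Example~\ref{ex:pow}, we solve a single equation. Its matrix $\tu A$ is the identity, it has no auxiliary function, and its right-hand side does not mention the variable of derivation. All that depends on the transition function of the machine is in the table $\varphi$.

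The price is speed, since one step of the machine takes $N$ shifts. This does not matter for $\FPtime$, but it would for a characterization of finer time classes. On the other hand, the recurrence \eqref{eq:shift} only requires the rows to contain the cells in use, whatever the running time. It may therefore also help to shorten the simulations used for space classes, such as those of \cite{BB23}.

\end{document}
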